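\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\Dd}{D^{(\delta)}}
\newcommand{\Dg}{D^{(\gamma)}}
\newcommand{\Wd}{W^{(\delta)}}
\newcommand{\Wg}{W^{(\gamma)}}
\newcommand{\hg}{h^{(\gamma)}}
\newcommand{\fg}{\varphi^{(\gamma)}}

\begin{document}

\title[Hartree-Fock Minimizers of the Electron-Positron Field]
{A Short Existence Proof for Hartree-Fock Minimizers of the
Electron-Positron Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

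\begin{abstract}
Barbaroux, Farkas, Helffer, and Siedentop showed that the Hartree-Fock energy
of the electron-positron field has a minimizer of charge $q\leq Z$ in the
presence of a nucleus of charge $Z$, and that every minimizer is a purely
electronic projection solving the no-pair Dirac-Fock equations. We give a
short proof of this theorem. It covers $q<Z+1$ and requires a weaker
smallness condition on the interaction. For existence, this condition is
needed only to exclude positrons.
\end{abstract}

\maketitle

\section{Introduction}

The inner electrons of a heavy atom call for the Dirac operator, whose
spectrum is not bounded from below. One remedy is to choose an electron
subspace of the one-particle space, to regard holes in its complement as
positrons, and to normal order the Coulomb Hamiltonian accordingly. If photons
and vacuum polarization are neglected, the Hartree-Fock approximation then
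leads to a functional $\cE$ of a charge density matrix $\gamma$. Its
positivity was studied by Bach et al.\ \cite{BBHS} and by Brummelhuis et al.\
\cite{BRS}.

Barbaroux, Farkas, Helffer, and Siedentop \cite{BFHS} treated atoms of
prescribed charge $\tr\gamma=q\in\mathbb{N}$. Their electron space is the
positive spectral subspace of a Coulomb-Dirac operator screened by a density
matrix $\delta\geq0$. Their main result \cite[Theorem 3.9]{BFHS} says that a
minimizer exists if $q\leq Z$ and
\begin{equation}\label{eq:old}
  \pi\alpha\bigl(\tfrac14+\max\{\tr\delta,q\}\bigr)<d-4\alpha\tr\delta ,
\end{equation}
where $\alpha$ is the fine structure constant and $d$ is given in
\eqref{eq:d}. They also show that the minimizers are electronic projections
which solve the no-pair Dirac-Fock equations and have no unfilled shells
\cite[Theorems 4.3--4.6]{BFHS}. We prove these assertions, for $q<Z+1$ and
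under a condition weaker than \eqref{eq:old}, in Theorems~\ref{th:existence}
and~\ref{th:equations}.

The only earlier proof known to us is the original one. It reduces a
minimizing sequence to projections by finite rank approximation and passes to
the limit in several weighted Schatten classes. This requires the binding
energies of the screened Dirac operator to be square summable, which is
deduced from the Birman-Schwinger principle and the hydrogen spectrum. The
charge of the minimizer is identified by constructing infinitely many
eigenvalues of a Dirac operator and transferring them to the no-pair operator
with the minimax principle of Griesemer and Siedentop \cite{GS}. The Euler
equations are derived by perturbing projections with contour integrals. The
following three observations replace these steps.
\begin{enumerate}
\item On electronic states, $\cE(\gamma)-m\tr\gamma$ is the sum of two traces
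  against nonnegative operators and one trace against a compact operator. It
  is therefore weak-$*$ lower semicontinuous on the trace class. No weights,
  kinetic energy bounds, or eigenvalue sums are needed.
\item One trial spinor suffices to identify the charge. An upper spinor spread
  over a length $r$ gains Coulomb energy of order $1/r$. Its component in the
  Dirac sea is $O(1/r)$ by the spectral theorem, and removing this component
  costs only $O(1/r^2)$.
\item Once a minimizer is at hand, its structure follows from the formula for
  replacing one orbital by another.
\end{enumerate}

Much of what we use is classical. Relaxing the charge constraint and
exploiting the positivity of the repulsion go back to Lieb and Simon
\cite{LS}, and in the language of density matrices to Solovej \cite{Solovej}.
Semicontinuity arguments like (1) are familiar for repulsive systems (see
Lewin \cite{Lewin}), and Fatou's lemma enters in \cite{BFHS} as well. The
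replacement argument is due to Lieb \cite{Lieb}, Bach \cite{Bach}, and Bach et
al.\ \cite{BLLS}. Dall'Acqua, S{\o}rensen, and Stockmeyer \cite{DSS} apply it
after the minimization, as we do, and reach $q<Z+1$ for pseudorelativistic
atoms; there no Dirac sea is present, and the compactness argument follows
\cite{BFHS}. Dilated upper spinors occur in \cite{BFHS} and in the work of
Matte and Stockmeyer \cite{MS} on many-body no-pair operators, which rests on
commutator estimates for the projection. Our elimination of positrons is that
of \cite[Lemma 3.1]{BFHS} with a better constant. What we contribute is the
direct treatment of the Dirac sea in (1) and (2). No statement of \cite{BFHS}
is used in the proofs.

The paper is arranged as follows. Section~\ref{s:def} introduces the
functional and the basic estimates. In Section~\ref{s:min} we eliminate
positrons (Lemma~\ref{l:positrons}) and fractional occupation numbers
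(Lemma~\ref{l:fractional}), show that a positive ion binds another electron
(Lemma~\ref{l:binding}), and prove existence. Section~\ref{s:eq} derives the
no-pair Dirac-Fock equations. Two routine spectral facts are proved in the
appendix.

\section{The Functional and Basic Estimates}\label{s:def}

Throughout, $m>0$, $\alpha>0$, $0\leq\alpha Z<\sqrt3/2$, and $q$ is a positive
integer. (For $\alpha=0$ the particles are free and there is no minimizer.)
We write $x=(\bx,s)$ for the points of $G:=\rz^3\times\{1,2,3,4\}$ and set
$\gH:=L^2(G)$, $H^k:=H^k(G)$, $\bp:=-i\nabla$, and $P_u:=|u\rangle\langle u|$.
The Coulomb-Dirac operator is
\[
  D_Z:=\boldsymbol{\alpha}\cdot\bp+m\beta-\frac{\alpha Z}{|\bx|},
\]
in the standard representation: $\beta=\mathrm{diag}(1,1,-1,-1)$, and the
matrices $\boldsymbol{\alpha}$ interchange upper and lower components.

Besides textbook functional analysis and Newton's theorem, we quote three
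facts. First, the inequalities of Hardy and Kato \cite{Kato} state that
\begin{equation}\label{eq:HK}
  \bigl\||\cdot-\by|^{-1}u\bigr\|\leq2\|\nabla u\|,\qquad
  |\cdot-\by|^{-1}\leq\tfrac\pi2|\bp|\qquad(u\in H^1,\ \by\in\rz^3).
\end{equation}
In particular $D_Z$ defines a continuous form $(u,D_Zv)$ on $H^{1/2}$. Second,
$D_Z$ is self-adjoint on $H^1$ with essential spectrum
$(-\infty,-m]\cup[m,\infty)$ \cite{LR,Thaller}. Third, Brummelhuis et al.\
\cite{BRS} showed that for $u\in H^1$
\begin{equation}\label{eq:d}
  \|D_Zu\|\geq d\,\|\nabla u\|,\qquad
  d:=\tfrac13\sqrt{1-(\alpha Z)^2}\,\Bigl(\sqrt{4(\alpha Z)^2+9}-4\alpha Z\Bigr).
\end{equation}
This bound serves only to compare our hypothesis with \eqref{eq:old}.

Let $F$ be the set of self-adjoint operators $\gamma$ with
$\tr(|D_0|^{1/2}|\gamma||D_0|^{1/2})<\infty$. Thus
$\gamma=\sum_n\lambda_nP_{\xi_n}$ with orthonormal $\xi_n$ and
$\sum_n|\lambda_n|\,\|\xi_n\|_{H^{1/2}}^2<\infty$. Its kernel and density are
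$\gamma(x,y)=\sum_n\lambda_n\xi_n(x)\overline{\xi_n(y)}$ and
$\rho_\gamma(\bx)=\sum_s\sum_n\lambda_n|\xi_n(x)|^2$. Traces such as
$\tr(D_Z\gamma)=\sum_n\lambda_n(\xi_n,D_Z\xi_n)$ are meant in the form sense.
With
\[
  D[\rho,\rho']:=\frac12\iint
  \frac{\overline{\rho(\bx)}\rho'(\by)}{|\bx-\by|}\,\rd\bx\,\rd\by,\qquad
  E[\gamma,\gamma']:=\frac12\iint
  \frac{\overline{\gamma(x,y)}\gamma'(x,y)}{|\bx-\by|}\,\rd x\,\rd y,
\]
the energy is
\[
  \cE(\gamma):=\tr(D_Z\gamma)+\alpha Q[\gamma,\gamma],\qquad
  Q[\gamma,\gamma']:=D[\rho_\gamma,\rho_{\gamma'}]-E[\gamma,\gamma'].
\]
By \eqref{eq:HK} all terms converge absolutely, so $\cE$ is a quadratic
polynomial on the real linear span of $F$. We also set
$\cE_m(\gamma):=\cE(\gamma)-m\tr\gamma$.

Let $\tau$ interchange the factors of $\gH\otimes\gH$. Then
$w:=|\bx-\by|^{-1}(1-\tau)/2$ is a nonnegative self-adjoint operator, and
\begin{equation}\label{eq:Q}
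\begin{split}
  Q[\gamma,\gamma']&=\tr\bigl(w\,(\gamma\otimes\gamma')\bigr),\\
  Q[P_u,P_v]&=\frac14\iint
  \frac{|u(x)v(y)-v(x)u(y)|^2}{|\bx-\by|}\,\rd x\,\rd y .
\end{split}
\end{equation}
Hence $Q[P_u,P_u]=0$, and $Q[P_u,P_v]>0$ for linearly independent $u,v$.

For $0\leq\gamma\in F$ let $\fg:=\rho_\gamma*|\cdot|^{-1}$, let $X^{(\gamma)}$
be the operator with kernel $\gamma(x,y)/|\bx-\by|$, and put
\[
  \Wg:=\fg-X^{(\gamma)},\qquad \Dg:=D_Z+\alpha\Wg .
\]
Since $(u,\Wg u)=2Q[\gamma,P_u]$, we have
\begin{equation}\label{eq:expand}
  \cE(\gamma+R)=\cE(\gamma)+\tr(\Dg R)+\alpha Q[R,R].
\end{equation}
In particular, for $u,v\in H^{1/2}$ and $t\in\rz$,
\begin{align}
  \cE(\gamma+tP_v)-\cE(\gamma)&=t\,(v,\Dg v),\label{eq:one}\\
  \cE(\gamma+tP_v-tP_u)-\cE(\gamma)
  &=t\bigl[(v,\Dg v)-(u,\Dg u)\bigr]-2\alpha t^2Q[P_u,P_v].\label{eq:two}
\end{align}

\begin{lemma}\label{l:W}
Assume $0\leq\gamma\in F$. Then $\fg$ and $\Wg$ are bounded, and
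\[
  0\leq\Wg\leq\fg\leq\tfrac\pi2(\tr\gamma)\,|\bp|,\qquad
  \|\Wg u\|\leq4(\tr\gamma)\,\|\nabla u\|\quad(u\in H^1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $\Wg\geq0$. Also
$(u,X^{(\gamma)}u)=2\sum_n\lambda_nD[\eta_n,\eta_n]$ with
$\eta_n(\bx):=\sum_s\overline{\xi_n(x)}u(x)$. This is nonnegative because the
Coulomb kernel is positive definite, so $\Wg\leq\fg$. Kato's inequality,
applied to the $\xi_n$, gives $\|\fg\|_\infty\leq\frac\pi2\tr(|\bp|\gamma)$.
Applied to $u$ and integrated against $\rho_\gamma(\by)$, it gives
$(u,\fg u)\leq\frac\pi2(\tr\gamma)(u,|\bp|u)$. Finally, the inequalities of
Hardy and Cauchy-Schwarz yield
\[
  \|\fg u\|\leq2(\tr\gamma)\|\nabla u\|,\qquad
  |(X^{(\gamma)}u)(x)|\leq2\|\nabla u\|\sum_n\lambda_n|\xi_n(x)|,
\]
and the last sum has $L^2$-norm at most $\tr\gamma$.
\end{proof}

From now on we fix $0\leq\delta\in F$. By Lemma~\ref{l:W}, $\Dd$ is
self-adjoint on $H^1$. We put
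\[
  \Lambda_+:=\chi_{[0,\infty)}(\Dd),\qquad \Lambda_-:=1-\Lambda_+,\qquad
  \gH_\pm:=\Lambda_\pm\gH .
\]

\begin{definition}
The admissible states of charge $q$ form the set
\[
  S_{\partial q}:=\{\gamma\in F\mid-\Lambda_-\leq\gamma\leq\Lambda_+,\
  \Lambda_-\gamma\Lambda_+=0,\ \tr\gamma=q\}.
\]
The electronic states of charge at most $q$ and exactly $q$ form the sets
\[
  T_q:=\{\gamma\in F\mid0\leq\gamma\leq\Lambda_+,\ \tr\gamma\leq q\},\qquad
  T_{\partial q}:=\{\gamma\in T_q\mid\tr\gamma=q\}.
\]
\end{definition}

Note that $T_{\partial q}=\{\gamma\in S_{\partial q}\mid\gamma\geq0\}$.

As $\Dd$ and $D_0$ have the same domain, the closed graph theorem and the
operator monotonicity of the square root give
\begin{equation}\label{eq:equiv}
  C^{-1}|D_0|\leq|\Dd|+1\leq C|D_0|
\end{equation}
for some $C>0$. So $\Lambda_\pm$ preserve $H^1$ and $H^{1/2}$, and the form of
$\Dd$ equals that of $\pm|\Dd|$ on $\gH_\pm\cap H^{1/2}$. For
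$0\leq\gamma\in F$ the no-pair Dirac-Fock operator
\begin{equation}\label{eq:h}
  \hg:=\Lambda_+\Dg|_{\gH_+}
  =\Dd|_{\gH_+}+\alpha\Lambda_+(\Wg-\Wd)|_{\gH_+}
\end{equation}
is a bounded perturbation of $\Dd|_{\gH_+}\geq0$. It is therefore self-adjoint
on $\gH_+\cap H^1$ and bounded from below, and its form is $(u,\Dg v)$ on
\[
  \gQ:=\gH_+\cap H^{1/2}.
\]
Its essential spectrum is $[m,\infty)$ (Lemma~\ref{l:ess}).

Let $c_\delta$ be the largest constant with $|\Dd|\geq c_\delta|\bp|$. Our
smallness condition is
\begin{equation}\label{eq:new}
  \pi\alpha\bigl(\tfrac14+\tfrac12\max\{\tr\delta,q\}\bigr)<c_\delta .
\end{equation}
It follows from \eqref{eq:old}, since $c_\delta\geq d-4\alpha\tr\delta$
(Lemma~\ref{l:modulus}).

\section{Minimization at Fixed Charge}\label{s:min}

\subsection{Elimination of Positrons}

\begin{lemma}\label{l:positrons}
Assume \eqref{eq:new}. For every
$\gamma\in S_{\partial q}\setminus T_{\partial q}$ there is
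$\gamma_e\in T_{\partial q}$ with $\cE(\gamma_e)<\cE(\gamma)$.
\end{lemma}

\begin{proof}
Since $\gamma$ commutes with $\Lambda_\pm$, we have $\gamma=\gamma_+-\gamma_-$
with $\gamma_\pm\in F$ and $0\leq\gamma_\pm\leq\Lambda_\pm$. By assumption
$\gamma_-\neq0$, so $\theta:=q/\tr\gamma_+<1$. Put
\[
  \gamma_e:=\theta\gamma_+\in T_{\partial q},\qquad
  R:=\gamma-\gamma_e=(1-\theta)\gamma_+-\gamma_-,
\]
and $M:=\max\{\tr\delta,q\}$. By Lemma~\ref{l:W},
$\pm(W^{(\gamma_e)}-\Wd)\geq-\frac\pi2M|\bp|$. The positive and negative parts
of $R$ have their ranges in $\gH_+$ and $\gH_-$, respectively. Hence
\[
  \tr(D^{(\gamma_e)}R)
  =\tr(|\Dd|\,|R|)+\alpha\tr\bigl((W^{(\gamma_e)}-\Wd)R\bigr)
  \geq\bigl(c_\delta-\tfrac\pi2\alpha M\bigr)\tr(|\bp|\,|R|).
\]
Next we use $D[\rho_R,\rho_R]\geq0$, Kato's inequality for $R(\cdot,y)$ with
$y$ fixed (as in \cite{BBHS}), and $R^2\leq|R|$. They give
\[
  Q[R,R]\geq-E[R,R]\geq-\tfrac\pi4\tr(|\bp|R^2)
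  \geq-\tfrac\pi4\tr(|\bp|\,|R|).
\]
As $R\neq0$, we have $\tr(|\bp|\,|R|)>0$. So \eqref{eq:expand} and
\eqref{eq:new} imply $\cE(\gamma_e+R)>\cE(\gamma_e)$.
\end{proof}

\subsection{Elimination of Fractional Occupation Numbers}

\begin{lemma}\label{l:fractional}
Assume that $\gamma\in T_q$ minimizes $\cE$ among the elements of $T_q$ with
the same trace. Then $\gamma$ has at most one eigenvalue in $(0,1)$, counted
with multiplicity.
\end{lemma}

\begin{proof}
Suppose that $u,v$ are orthonormal eigenvectors with eigenvalues in $(0,1)$.
They lie in $\gQ$, and $\gamma+tP_v-tP_u\in T_q$ for small $t$ of either sign.
By \eqref{eq:two} the energy is a strictly concave function of $t$, so it is
not minimal at $t=0$.
\end{proof}

\subsection{Binding of an Additional Electron}

For an orthogonal projection $P\in F$ with $P\leq\Lambda_+$ we set
\[
  \mu(P):=\inf\bigl\{(v,(D^{(P)}-m)v)\bigm|v\in\gQ,\ \|v\|=1,\ Pv=0\bigr\}.
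\]
This number is finite because $h^{(P)}$ is bounded from below.

\begin{lemma}\label{l:binding}
If $P$ has rank $n<Z$, then $\mu(P)<0$.
\end{lemma}

\begin{proof}
Fix an $(n+1)$-dimensional space $\gM$ of spinors $(f,0,0,0)$ with smooth
radial $f$ supported in $1\leq|\bx|\leq2$. For each $r\geq1$ the dilated space
$\{g(\cdot/r)\mid g\in\gM\}$ contains a unit vector $u$ with $Pu=0$, since its
dimension exceeds the rank of $P$. As $\gM$ is finite dimensional,
$\|\nabla u\|=O(1/r)$. The spinor $(D_0-m)u=\boldsymbol{\alpha}\cdot\bp\,u$
has norm $\|\nabla u\|$ and is orthogonal to $u$. With $B:=D^{(P)}-m$, Hardy's
inequality and Lemma~\ref{l:W} thus give
\begin{equation}\label{eq:residual}
  \|Bu\|+\|(\Dd-m)u\|=O(1/r).
\end{equation}
By Newton's theorem the potential of the radial density $|f|^2$ is largest at
the origin. Therefore
$(u,W^{(P)}u)\leq(u,\varphi^{(P)}u)\leq n\,(u,|\bx|^{-1}u)$, and
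\[
  (u,Bu)\leq-\alpha(Z-n)\,(u,|\bx|^{-1}u)\leq-\frac{\alpha(Z-n)}{2r}.
\]

Now let $z:=\Lambda_-u$ and $v:=u-z\in\gQ$. Then $Pv=Pu=0$. Since
$\Dd-m\leq-m$ on $\gH_-$, the spectral theorem and \eqref{eq:residual} show
that
\[
  m\|z\|\leq\|(\Dd-m)z\|\leq\|(\Dd-m)u\|=O(1/r).
\]
Moreover $B\leq\Dd+\alpha W^{(P)}$, so
$(z,Bz)\leq\alpha\|W^{(P)}\|\,\|z\|^2$. Altogether,
\[
  (v,Bv)=(u,Bu)-2\,\mathrm{Re}\,(z,Bu)+(z,Bz)
  \leq-\frac{\alpha(Z-n)}{2r}+O(1/r^2),
\]
which is negative for large $r$. Normalizing $v$ completes the proof.
\end{proof}

\subsection{Existence of Minimizers}

\begin{lemma}\label{l:relaxed}
The functional $\cE_m$ has a minimizer on $T_q$.
\end{lemma}

\begin{proof}
Let $K$ be the set of operators on $\gH_+$ with $0\leq\gamma\leq1$ and
$\tr\gamma\leq q$. The trace class is the dual of the separable space of
compact operators, and $K$ is bounded and weak-$*$ closed in it. Hence $K$ is
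weak-$*$ sequentially compact.

Let $A_\pm\geq0$ be the positive and negative parts of $h^{(0)}-m$, where
$h^{(0)}=\Lambda_+D_Z|_{\gH_+}$. This operator is bounded from below and has
no negative essential spectrum, so $A_-$ is compact. By \eqref{eq:Q},
\begin{equation}\label{eq:split}
  \cE_m(\gamma)=\tr(A_+\gamma)
  +\alpha\tr\bigl(w\,(\gamma\otimes\gamma)\bigr)-\tr(A_-\gamma)
  \qquad(\gamma\in T_q).
\end{equation}
The right side defines a map $K\to(-\infty,\infty]$. By \eqref{eq:equiv} and
\eqref{eq:h} it is finite exactly on $T_q$, and $0\in T_q$. It thus suffices
to show that this map is lower semicontinuous.

Let $\gamma_n\to\gamma$ weak-$*$ in $K$. The last term of \eqref{eq:split}
converges because $A_-$ is compact. Furthermore $\gamma_n\to\gamma$ and
$\gamma_n\otimes\gamma_n\to\gamma\otimes\gamma$ in the weak operator topology;
for the latter, test on product vectors and use $\|\gamma_n\|\leq1$. Now let
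$L\geq0$ be self-adjoint, $L_k:=\min\{L,k\}$, and $(e_j)$ an orthonormal
basis. For every trace class operator $\Gamma\geq0$,
\[
  \tr(L\Gamma)=\sup_{k,N}\sum_{j=1}^N
  \bigl(L_k^{1/2}e_j,\Gamma L_k^{1/2}e_j\bigr).
\]
This is a supremum of weakly continuous functions of $\Gamma$ and hence lower
semicontinuous. The choices $L=A_+$ and $L=w$ take care of the first two terms
of \eqref{eq:split}.
\end{proof}

\begin{theorem}\label{th:existence}
Assume $0\leq\delta\in F$, $q\in\mathbb{N}$, and $q<Z+1$. Then $\cE$ has a
minimizer on $T_{\partial q}$. If \eqref{eq:new} holds, in particular if
\eqref{eq:old} holds, then $\cE$ has a minimizer on $S_{\partial q}$.
\end{theorem}

\begin{proof}
Let $\gamma$ minimize $\cE_m$ on $T_q$, and suppose that $\tr\gamma<q$. By
Lemma~\ref{l:fractional} we can write $\gamma=P+\lambda P_u$. Here $P\in T_q$
is a projection of rank at most $q-1<Z$, $u\in\gQ$ is a unit vector with
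$Pu=0$, and $0\leq\lambda<1$. Lemma~\ref{l:binding} gives $\mu(P)<0$. By
\eqref{eq:one},
\[
  \cE_m(\gamma)\geq\cE_m(P)+\lambda\mu(P)>\cE_m(P)+\mu(P)
  =\inf_v\cE_m(P+P_v),
\]
where $v$ runs over the unit vectors in $\gQ$ with $Pv=0$. Each $P+P_v$
belongs to $T_q$, which contradicts the minimality of $\gamma$.

So $\tr\gamma=q$, and $\gamma$ minimizes $\cE=\cE_m+mq$ on $T_{\partial q}$.
Under \eqref{eq:new} it also minimizes $\cE$ on $S_{\partial q}$, by
Lemma~\ref{l:positrons}.
\end{proof}

\section{Structure of the Minimizers: The No-Pair Dirac-Fock Equations}
\label{s:eq}

Under \eqref{eq:new}, Lemma~\ref{l:positrons} shows that every minimizer on
$S_{\partial q}$ is purely electronic, i.e., lies in $T_{\partial q}$. The
following theorem then applies to it.

\begin{theorem}\label{th:equations}
Assume $0\leq\delta\in F$ and $q\in\mathbb{N}$, and let $\gamma$ minimize
$\cE$ on $T_{\partial q}$. Then there are orthonormal
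$\psi_1,\dots,\psi_q\in\gH_+\cap H^1$ and numbers
$\epsilon_1\leq\dots\leq\epsilon_q\leq m$ such that
\[
  \gamma=\sum_{i=1}^qP_{\psi_i},\qquad
  \Lambda_+\Dg\Lambda_+\psi_i=\epsilon_i\psi_i .
\]
Moreover $\gamma=\chi_{(-\infty,\epsilon_q]}(\hg)$ on $\gH_+$. Thus the
$\epsilon_i$ are the $q$ lowest eigenvalues of $\hg$, and any further
eigenvalue is strictly larger. If $q<Z+1$, then $\epsilon_q<m$. If
\eqref{eq:new} holds, then $\epsilon_1>0$.
\end{theorem}

\begin{proof}
Since $\tr\gamma$ is an integer, Lemma~\ref{l:fractional} shows that $\gamma$
is a projection of rank $q$. Let $u\in\ran\gamma\subset\gQ$ be a unit vector
and $P:=\gamma-P_u$. For every unit vector $v\in\gQ$ with $Pv=0$ we have
$P+P_v\in T_{\partial q}$. So \eqref{eq:two} with $t=1$ gives
\begin{equation}\label{eq:swap}
  (v,\Dg v)-(u,\Dg u)\geq2\alpha Q[P_u,P_v]\geq0 .
\end{equation}
Thus $u$ minimizes the Rayleigh quotient of $\Dg$ on $\gQ\cap\ker P$. Varying
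$u$ in a direction $v\in\gQ\cap\ker\gamma$ shows that $(v,\Dg u)=0$ for all
such $v$.

Choose an orthonormal basis $\psi_1,\dots,\psi_q$ of $\ran\gamma$ which
diagonalizes the form of $\Dg$ on this space, with diagonal entries
$\epsilon_1\leq\dots\leq\epsilon_q$. Splitting $v=\gamma v+(1-\gamma)v$, we
obtain $(v,\Dg\psi_i)=\epsilon_i(v,\psi_i)$ for all $v\in\gQ$. Hence $\psi_i$
lies in the domain $\gH_+\cap H^1$ of $\hg$, and
$\hg\psi_i=\epsilon_i\psi_i$. In particular $\gamma$ commutes with $\hg$.

For $u=\psi_q$ and a unit vector $v\in\gQ\cap\ker\gamma$, the last inequality
in \eqref{eq:swap} is strict, so $(v,\Dg v)>\epsilon_q$. The part of $\hg$ in
$\gH_+\cap\ker\gamma$ is therefore bounded from below by $\epsilon_q$ and does
not have $\epsilon_q$ as an eigenvalue. This proves
$\gamma=\chi_{(-\infty,\epsilon_q]}(\hg)$. It also proves $\epsilon_q\leq m$,
because that part has essential spectrum $[m,\infty)$.

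Let $q<Z+1$ and $P:=\gamma-P_{\psi_q}$. By \eqref{eq:one} and the minimality
of $\gamma$, the infimum $\mu(P)$ is attained at $\psi_q$. Since
$Q[P_{\psi_q},P_{\psi_q}]=0$, Lemma~\ref{l:binding} gives
$\epsilon_q-m=(\psi_q,(D^{(P)}-m)\psi_q)=\mu(P)<0$. Finally, under
\eqref{eq:new}, Lemma~\ref{l:W} yields
\[
  \epsilon_1\geq(\psi_1,(\Dd-\alpha\Wd)\psi_1)
  \geq\bigl(c_\delta-\tfrac\pi2\alpha\tr\delta\bigr)(\psi_1,|\bp|\psi_1)>0 .
  \qedhere
\]
\end{proof}

\section{Outlook}

Mittleman \cite{Mittleman} proposed to maximize the minimal energy over the
choice of the electron space. By Theorem~\ref{th:existence}, the inner minimum
over electronic states of charge $q<Z+1$ is attained for every screening
$0\leq\delta\in F$, however large. We do not address the maximization; for
this we refer to Barbaroux, Esteban, and S\'er\'e \cite{BES} and to Meng
\cite{Meng}.

\appendix

\section{Two Spectral Facts on Screened Dirac Operators}

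\begin{lemma}\label{l:ess}
Assume $0\leq\gamma\in F$. Then $\Wg:H^1\to\gH$ is compact, and
$\sigma_{\mathrm{ess}}(\hg)=[m,\infty)$.
\end{lemma}

\begin{proof}
Let $u_n\to0$ weakly in $H^1$. For $\by\in\rz^3$ and $r>0$, Hardy's inequality
gives
\[
  (u_n,|\cdot-\by|^{-1}u_n)
  \leq2\|\nabla u_n\|\,\|\chi_{\{|\bx-\by|<r\}}u_n\|+\|u_n\|^2/r .
\]
The left side is thus bounded uniformly in $n$ and $\by$. By Rellich's
theorem, and since $r$ is arbitrary, it tends to zero for each $\by$.
Integrating against $\rho_\gamma(\by)$, we get $(u_n,\fg u_n)\to0$ by
dominated convergence. As $0\leq\Wg\leq\fg$, it follows that
$\|\Wg u_n\|^2\leq\|\Wg\|\,(u_n,\fg u_n)\to0$. This proves compactness.

The same holds for $\Wd$. By Weyl's theorem $\Dd$ has the essential spectrum
of $D_Z$, so $\Dd|_{\gH_+}$ has essential spectrum $[m,\infty)$. A second
application of Weyl's theorem, to \eqref{eq:h}, completes the proof.
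\end{proof}

\begin{lemma}\label{l:modulus}
We have $c_\delta\geq d-4\alpha\tr\delta$.
\end{lemma}

\begin{proof}
We may assume that $c:=d-4\alpha\tr\delta$ is positive. By \eqref{eq:d} and
Lemma~\ref{l:W}, $\|\Dd u\|\geq c\|\nabla u\|$ on $H^1$, i.e.,
$|\Dd|^2\geq c^2|\bp|^2$. Now take square roots.
\end{proof}

\end{document}
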